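\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Local maxima of the Yamabe constant\\ need not be Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yamabe's minimax scheme looks for Einstein metrics by maximizing the Yamabe constant over conformal classes. We show that in every dimension $n\geq 4$ the Yamabe constant has local maxima which contain no Einstein metric. They occur on $\RP^{n-2}\times\Sigma$ for every closed orientable surface $\Sigma$ of large genus, and they are maximal among all nearby metrics, with no symmetry imposed. In particular, the analogue of the Besse conjecture for local maxima of the total scalar curvature on the space of Yamabe metrics is false. The examples solve a vacuum static type equation with a source term.
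\end{abstract}

\section{Introduction}

The Yamabe constant of a closed Riemannian manifold $(M^n,g)$, $n\geq3$, is the conformal invariant
\begin{equation}\label{yam}
Y(g)=\inf_{u\neq0}\frac{\int_M (a|\nabla u|^2+Ru^2)\,dV}{\left(\int_M|u|^q\,dV\right)^{2/q}},\qquad a=\frac{4(n-1)}{n-2},\quad q=\frac{2n}{n-2},
\end{equation}
where $R$ is the scalar curvature. The infimum is attained by a positive function $u$ \cite{LP}, and $u^{4/(n-2)}g$ is then called a Yamabe metric. The minimax approach to Einstein metrics consists in maximizing $Y$ over conformal classes; see \cite[Chapter 4]{Be} and \cite{Ko2,Sc}.

Much of the Riemannian interest in vacuum static spaces comes from this approach. The derivative of the scalar curvature map fails to be onto exactly when
\begin{equation}\label{static}
\nabla df=f\Big(\Ric-\frac{R}{n-1}g\Big)
\end{equation}
has a nonzero solution \cite{FM}. An inhomogeneous form of (\ref{static}), the critical point equation, describes the critical points of the total scalar curvature among unit volume metrics of constant scalar curvature. The Besse conjecture predicts that these are Einstein. Kobayashi \cite{Ko1} and Lafontaine \cite{La} classified the conformally flat solutions of (\ref{static}), and Kim \cite{Ki} classified those with harmonic curvature. Many further solutions were found recently \cite{LR,Mc,Oz}. The Besse conjecture is known under additional curvature assumptions; see for instance \cite{YCH,YH}.

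\medskip
Behind this work lies the question of whether the minimax approach is sound:
\begin{center}
\emph{if $[g]$ is a local maximum of $Y$, does it contain an Einstein metric?}
\end{center}
The answer is yes when $[g]$ has only one unit volume Yamabe metric, and so whenever $Y(g)\leq0$. When $Y(g)>0$ there may be many Yamabe metrics, and $Y$ need not be differentiable. Anderson \cite{An} studied this question and gave sufficient conditions for a positive answer. Macbeth \cite{Ma} found the first order condition satisfied by a maximizing class. It involves a measure on the set of minimizers, in analogy with Nadirashvili's work on extremal eigenvalues \cite{Na}. To our knowledge the question has remained open. We answer it negatively in all dimensions $n\geq4$.

\begin{theorem}\label{main}
Let $n\geq4$ and let $(N,g_N)$ be $\RP^{n-2}$ with its metric of curvature $1$. For every sufficiently large $j$, the closed orientable surface $\Sigma$ of genus $j$ has a smooth metric $\gamma$ such that $g=g_N+\gamma$ on $M=N\times\Sigma$ has the following properties.

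\smallskip
{\rm (i)} $Y(g')\leq Y(g)$ for all metrics $g'$ in a $C^\infty$ neighborhood of $g$.

\smallskip
{\rm (ii)} The conformal class of $g$ contains no Einstein metric.

\smallskip
{\rm (iii)} $0<Y(g)<Y(\RP^n)$, the Yamabe constant of the round $\RP^n$. As $j\to\infty$, $Y(g)\to Y(\RP^n)$ and the curvature of $\gamma$ tends uniformly to $-1$.

\smallskip
{\rm (iv)} There is a probability measure $\mu$ on a compact set of positive minimizers of {\rm(\ref{yam})} such that $\rho=\int v^2d\mu(v)$ satisfies
\begin{equation}\label{source}
\nabla d\rho=\rho\big(\Ric-(n-3)g\big)+a\int dv\otimes dv\,d\mu(v).
\end{equation}
\end{theorem}

\begin{cor}\label{cor}
In every dimension $n\geq4$ there are infinitely many closed manifolds on which the total scalar curvature, restricted to the unit volume Yamabe metrics, has a positive local maximum at a non-Einstein metric. These manifolds admit no Einstein metric of positive scalar curvature.
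\end{cor}

Two related questions are not decided here. One is the Besse conjecture in its usual form, which concerns the critical point equation. The other is whether a \emph{global} maximum of $Y$ must be Einstein; we do not know whether our local maxima are global.

\medskip
The construction starts from the conformal equivalence of $\mathbb S^{n-2}\times\HH$ with $\mathbb S^n\setminus\mathbb S^1$, which is familiar in the Yamabe problem \cite{ADH,BPS,HP}. The conformal class of $N\times\HH$ thus contains one round metric for each point of $\HH$. On a surface of large injectivity radius these give many almost minimizers, and we show that together they force a maximizing metric on $\Sigma$ to be almost hyperbolic. This step uses radial test functions, in the manner of Pogorelov \cite{Po} and Castillon \cite{Ca}, and a form of Aubin's covering lemma (see \cite{AN}). The measure $\mu$ is obtained by a separation argument, as in \cite{Ma,Na}.

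The main difficulty is maximality in the directions that break the symmetry of $N$. No Yamabe metric in $[g]$ is Einstein, so the second variation at a single minimizer is not gauge invariant. We estimate it in a gauge adapted to that minimizer. A sharp gradient bound then shows that the error caused by the change of gauge is small on $\mu$-average.

\medskip
Section 2 fixes notation and recalls facts about the model. Section 3 studies products of $N$ with negatively curved surfaces, and Section 4 constructs $\gamma$. In Section 5 we estimate the second variation. In Section 6 we prove Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}

Throughout, $p=n-2\geq2$, so that $a=4(p+1)/p$, $q=2+4/p$ and $2/q=p/n$. Constants $c,C>0$ depend only on $n$ unless we say otherwise. The trace-free part of a tensor $S$ is $S^\circ$.

For a surface with metric $\gamma$ and Gauss curvature $K$, set
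\[
J_\gamma(v)=\int \big\{a|\nabla v|^2+(p(p-1)+2K)v^2\big\}dA,\qquad D_\gamma(v)=\int|v|^qdA,
\]
and $y(\gamma)=\inf J_\gamma/D_\gamma^{p/n}$. On a closed surface,
\begin{equation}\label{Yy}
Y(g_N+\gamma)\leq|N|^{2/n}y(\gamma).
\end{equation}
The exponent $q$ is subcritical in dimension two, so $y(\gamma)$ is attained. When $y(\gamma)>0$, let $\cV(\gamma)$ be the set of positive minimizers, normalized so that
\begin{equation}\label{EL}
-a\Delta v+(p(p-1)+2K)v=n(n-1)v^{q-1}.
\end{equation}
They satisfy $y(\gamma)=n(n-1)D_\gamma(v)^{2/n}$.

On the hyperbolic plane $(\HH,\gamma_H)$ let $U_z=\cosh^{-p/2}d(z,\cdot)$. The metric $U_z^{4/p}(g_{\mathbb S^p}+\gamma_H)$ is the unit round metric on $\mathbb S^n\setminus\mathbb S^1$. Put
\[
D_*=D_{\gamma_H}(U_z)=\frac{2\pi}{p+1},\qquad y_*=n(n-1)D_*^{2/n}.
\]
Then $|N|D_*=\frac12|\mathbb S^n|$ and $|N|^{2/n}y_*=Y(\RP^n)$. The sharp Sobolev inequality on $\mathbb S^n$ gives
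\begin{equation}\label{sob}
J_{\gamma_H}(v)\geq y_*D_{\gamma_H}(v)^{p/n},\qquad v\in H^1(\HH).
\end{equation}

\begin{lemma}\label{entire}
A positive solution $u\in L^q(N\times\HH)$ of $-a\Delta u+Ru=n(n-1)u^{q-1}$ equals $U_z$ for some $z\in\HH$.
\end{lemma}

\begin{proof}
Fix $o\in\HH$. The function $\hat u=u/U_o$ lifts to an $L^q$ solution of the same equation on $\mathbb S^n\setminus\mathbb S^1$. Cutting off a test function in the $\epsilon$-neighborhood of $\mathbb S^1$ produces, by H\"older's inequality, an error $O(\epsilon^{-2+(n-1)(n+2)/(2n)})$. This tends to $0$ since $n\geq4$. So $\hat u$ is a distributional solution on $\mathbb S^n$, and it lies in $W^{2,2n/(n+2)}\subset H^1$.

By Trudinger's regularity theorem and Obata's theorem (see \cite{LP}), $\hat u^{-2/p}=c_0+\langle \mathbf c,\cdot\rangle$ on $\mathbb S^n\subset\mathbb R^{p+1}\times\mathbb R^2$, with $c_0^2-|\mathbf c|^2=1$. Invariance under $-1$ on $\mathbb R^{p+1}$ gives $\mathbf c\in\mathbb R^2$. In polar coordinates $(r,\vartheta)$ about $o$ we get $u^{-2/p}=c_0\cosh r+\langle\mathbf c,\vartheta\rangle\sinh r$, which is $\cosh d(z,\cdot)$ for some $z$.
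\end{proof}

\begin{lemma}\label{poisson}
If $w>0$ and $\Delta w=\frac p2(\frac p2-1)w$ on $\HH$, then $|\nabla\log w|\leq p/2$. If equality holds at one point, then $w^{4/p}(g_N+\gamma_H)$ is flat.
\end{lemma}

\begin{proof}
For $s\geq\frac12$, each positive solution of $\Delta w=s(s-1)w$ has the form $\int\Pi_\xi^s\,d\nu(\xi)$, where $\Pi_\xi$ is the Poisson kernel and $\nu$ is a positive measure on the ideal boundary \cite{Su}. The vector $\nabla\log\Pi_\xi$ has length one and points to $\xi$. This gives the inequality, and equality at a point forces $\nu$ to be a point mass. In that case $w^{2/p}$ is a multiple of the height $x_2$ in a half-plane model, and $x_2^2g_N+dx_1^2+dx_2^2$ is flat.
\end{proof}

A metric on a closed orientable surface will be called \emph{admissible} if it is isometric to some $\gamma=e^{2\omega}\gamma_0$, where $\gamma_0$ is hyperbolic, $\omega\in W^{2,m}$ for all $m<\infty$, and
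\[
-2\leq K=-e^{-2\omega}(1+\Delta_{\gamma_0}\omega)\leq-\tfrac12\quad\text{a.e.}
\]
The maximum principle gives $\frac12\leq e^{2\omega}\leq2$. So for each $m$ the lift of $\omega$ is uniformly bounded in $W^{2,m}$ on unit balls of $\HH$.

The operator $-\Delta_\gamma-2K$ is invertible. By the implicit function theorem, every function $K'$ with values in $[-2,-\frac12]$ that is $L^n$-close to $K$ is the curvature of an admissible metric conformal to $\gamma$. Its conformal factor depends smoothly on $K'$ in $W^{2,n}$, and $y$ depends continuously on $K'$. In particular, $\gamma$ and $y(\gamma)$ can be approximated using smooth admissible metrics.

\begin{lemma}\label{bounds}
Let $\gamma$ be admissible, with $0<y(\gamma)\leq y_*$ and $\operatorname{inj}(\gamma_0)\geq1$. Then every $v\in\cV(\gamma)$ satisfies $v\leq C$ and $\|\nabla\log v\|_{C^{1/2}}\leq C$. In particular, $\cV(\gamma)$ is compact in $C^1$.
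\end{lemma}

\begin{proof}
We have $D_\gamma(v)\leq D_*$. So (\ref{EL}) bounds $v$ locally in $W^{2,q/(q-1)}$, which embeds in $C^0$ in dimension two. Now (\ref{EL}) is a linear equation with bounded potential. Apply Harnack's inequality and $W^{2,4}$ estimates to $v/v(x)$ near each point $x$.
\end{proof}

\section{Products with a negatively curved surface}

\begin{lemma}\label{upper}
Every admissible metric satisfies $y(\gamma)\leq y_*$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is smooth and $y(\gamma)>0$. Lift $\gamma$ to $\HH$, and write $\tilde J,\tilde D$ for the functionals of the lift. For $w$ of compact support, the function $\bar w=(\sum_\sigma w^2\circ\sigma)^{1/2}$, summed over all deck transformations, descends to the surface. It satisfies $J_\gamma(\bar w)\leq\tilde J(w)$ and $D_\gamma(\bar w)=\int_{\HH}w^2\bar w^{4/p}$. So for each deck transformation $\sigma\neq1$,
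\begin{equation}\label{cover}
\tilde J(w)\geq y(\gamma)\Big(\int_{\HH} w^2(w^2+w^2\circ\sigma)^{2/p}\Big)^{p/n}\geq y(\gamma)\tilde D(w)^{p/n}.
\end{equation}
By density this holds for all $w\in H^1(\HH)$.

Fix $x\in\HH$. Let $r$ be the $\gamma$-distance from $x$, and $L(r)$ the length of the circle of radius $r$. Then $L(0)=0$, $L'(0)=2\pi$, and the integral of $K$ over this circle is $-L''(r)$. For $s\in\mathbb R$ set
\[
w_s=\cosh^{-p/2}(r-s).
\]
Since $L,L'=O(e^{\sqrt2 r})$ and $p>\sqrt2$, we have $w_s\in H^1$. Two integrations by parts give
\[
\tilde J(w_s)=4\pi w_s(0)^2+\int_0^\infty\big\{a(w_s')^2+p(p-1)w_s^2-2(w_s^2)''\big\}L\,dr.
\]
With $t=\tanh(r-s)$ we have $a(w_s')^2=p(p+1)t^2w_s^2$ and $(w_s^2)''=(p(p+1)t^2-p)w_s^2$. So the braces equal $p(p+1)w_s^q$, and
\[
\tilde J(w_s)=4\pi\cosh^{-p}s+p(p+1)\tilde D(w_s).
\]
The continuous function $\tilde D(w_s)$ tends to $0$ as $s\to-\infty$ and to $\infty$ as $s\to\infty$. Choose $s$ with $\tilde D(w_s)=D_*$. Then
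\begin{equation}\label{radial}
y(\gamma)\leq\frac{\tilde J(w_s)}{D_*^{p/n}}=\frac{p+2\cosh^{-p}s}{p+2}\,y_*\leq y_*.
\end{equation}
\end{proof}

We call a sequence $(\Sigma_i,\gamma_i=e^{2\omega_i}\gamma_{0,i})$ of admissible surfaces \emph{optimal} if $y(\gamma_i)\to y_*$. Given points $x_i\in\Sigma_i$, we lift all objects to $\HH$ by hyperbolic coverings which send a fixed point $o$ to $x_i$. Limits \emph{based at $x_i$} refer to these lifts.

\begin{prop}\label{optimal}
For an optimal sequence, $\operatorname{inj}(\gamma_{0,i})\to\infty$. Based at any points $x_i$, we have $\omega_i\to0$ in $C^1_{loc}$ and $K_i\to-1$ weakly-$*$ in $L^\infty$.
\end{prop}

\begin{proof}
By approximation we may assume that the $\gamma_i$ are smooth. Pass to a subsequence such that $\omega_i\to\omega_\infty$ in $C^1_{loc}$ and $K_i\to K_\infty$ weakly-$*$. Fix $x\in\HH$, and let $w_i=w_{s_i}$ be the function in (\ref{radial}) for $\gamma_i$. By (\ref{radial}), $s_i\to0$.

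Suppose that, along a subsequence, nontrivial deck transformations move $x$ a bounded distance. Then the middle integral in (\ref{cover}) exceeds $D_*$ by a fixed amount, which contradicts $y(\gamma_i)\to y_*$. As the base points are arbitrary, the injectivity radii tend to infinity.

For $\phi\in C_c^\infty(\HH)$, the function
\[
t\mapsto\tilde J_i(w_i+t\phi)-y(\gamma_i)\tilde D_i(w_i+t\phi)^{p/n}
\]
is nonnegative by (\ref{cover}). Its value at $0$ tends to $0$, and its second derivative is uniformly bounded near $0$. So its derivative at $0$ tends to $0$. Hence the difference of the two sides of (\ref{EL}), evaluated at $w_i$ and multiplied by $dA_{\gamma_i}$, tends to $0$ in distributions. By direct computation this difference is
\[
2\big\{K_i+1+(p+1)\big(\tanh(r-s_i)\Delta r-1\big)\big\}w_i.
\]
On the unit ball about $x$, Hessian comparison gives $\Delta r=1/r+O(r)$, and so
\[
|\tanh(r-s_i)\Delta r-1|\leq C(r^2+|s_i|/r).
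\]
Since $1/r$ is locally integrable, we get $|K_\infty+1|\leq Cd(x,\cdot)^2$ a.e.\ on this ball. Letting $x$ run through a countable dense set gives $K_\infty=-1$. Thus $e^{2\omega_\infty}\gamma_H$ is complete and hyperbolic, and $\omega_\infty=0$ by the Schwarz--Pick lemma.
\end{proof}

Let $y_j$ be the supremum of $y$ over admissible metrics of genus $j$.

\begin{lemma}\label{lower}
$y_j\to y_*$ as $j\to\infty$.
\end{lemma}

\begin{proof}
There are hyperbolic surfaces $(\Sigma_j,\gamma_{0,j})$ of genus $j$ whose injectivity radii tend to infinity \cite{BS,KS}. Fix $\frac12\leq\kappa<1$ and consider $\gamma_{0,j}/\kappa$, which has curvature $-\kappa$. Here $p(p-1)-2\kappa>0$. So $y>0$, normalized minimizers $v_j$ are bounded in $H^1$, and by (\ref{EL}) their maxima are bounded away from $0$.

By Lemma \ref{bounds}, based at maximum points, a subsequence converges to a positive solution $v\in H^1$ of (\ref{EL}) for the metric $\gamma_H/\kappa$. Let $J,D$ be the functionals of this metric. By (\ref{sob}),
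\[
n(n-1)D(v)=J(v)\geq J_{\gamma_H}(v)\geq y_*(\kappa D(v))^{p/n}.
\]
Fatou's lemma gives $\liminf y(\gamma_{0,j}/\kappa)\geq\kappa^{p/n}y_*$. Now let $\kappa\to1$.
\end{proof}

For $v\in\cV(\gamma)$ we define
\[
P_v=1-\frac4{p^2}|\nabla\log v|^2-v^{4/p}.
\]

\begin{lemma}\label{limits}
Let $(\Sigma_i,\gamma_i)$ be optimal, $v_i\in\cV(\gamma_i)$ and $x_i\in\Sigma_i$. Along a subsequence, $v_i/v_i(x_i)$ converges in $C^1_{loc}$, based at $x_i$, to a positive function $w$, and $P_{v_i}(x_i)$ converges to a nonnegative number. If this number is $0$, then $w^{4/p}(g_N+\gamma_H)$ is Einstein.
\end{lemma}

\begin{proof}
Convergence follows from Lemma \ref{bounds}, and Proposition \ref{optimal} allows us to pass to the limit in (\ref{EL}). We may assume that $v_i(x_i)$ converges. If its limit is positive, then $v_i\to U_z$ by Lemma \ref{entire}. In this case $P_{v_i}\to0$ and the limit metric is round. If its limit is $0$, then $\Delta w=\frac p2(\frac p2-1)w$, and Lemma \ref{poisson} applies.
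\end{proof}

\section{Maximizing metrics on the surface}

For $v\in\cV(\gamma)$ put
\begin{equation}\label{tv}
t_v=p(p-1)v^2-p(p+1)v^q-\Delta v^2=\Big\{\frac{p^2}2P_v-\frac p{p+1}(K+1)\Big\}v^2,
\end{equation}
where the second equality follows from (\ref{EL}). With $v$ fixed, the derivative of $J(v)/D(v)^{p/n}$ along the metrics $e^{2\epsilon\psi}\gamma$ at $\epsilon=0$ is $2D_\gamma(v)^{-p/n}\int t_v\psi\,dA$.

In this section and the next, $o(1)$ denotes a quantity that tends to $0$ as $j\to\infty$, uniformly in all points, minimizers and measures involved.

\begin{prop}\label{exist}
For large $j$, the supremum $y_j$ is attained by a smooth metric $\gamma=\gamma_j$, and $K=-1+o(1)$. For each $k\geq1$, the derivatives $\nabla^kK$ and $\nabla^k\log v$, $v\in\cV(\gamma)$, are bounded independently of $j$ and $v$.
\end{prop}

\begin{proof}
By Proposition \ref{optimal} and Lemma \ref{lower}, for large $j$ the hyperbolic metrics of a maximizing sequence eventually have injectivity radius at least $1$. By Mumford's compactness theorem \cite{Mu}, they subconverge smoothly modulo diffeomorphisms. The conformal factors subconverge weakly in each $W^{2,m}$. The limit $\gamma$ is admissible. It attains $y_j$, because $y$ is an infimum of functionals that are continuous under this convergence. The sequence $\gamma_j$ is optimal. Write $\cV=\cV(\gamma)$.

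\smallskip
\emph{The first order condition.} Let $k\in L^\infty$ satisfy $-2\leq K+k\leq-\frac12$. For small $\epsilon>0$ there is an admissible metric $\gamma_\epsilon=e^{2\epsilon\psi_k+O(\epsilon^2)}\gamma$ of curvature $K+\epsilon k$, where $\psi_k=(-\Delta-2K)^{-1}k$. As $\epsilon\to0$, minimizers $v_\epsilon\in\cV(\gamma_\epsilon)$ subconverge in $C^1$ to some $v\in\cV$. The quotient of $v_\epsilon$ is at most $y_j$ for $\gamma_\epsilon$, and at least $y_j$ for $\gamma$. Hence $\int t_v\psi_k\leq0$.

So the functions $v\mapsto\int t_v\psi_k$ form a convex subset of $C(\cV)$ that misses the open cone of positive functions. By the Hahn--Banach theorem there is a probability measure $\mu$ on $\cV$ such that $\bar t=\int t_v\,d\mu$ satisfies $\int\bar t\psi_k\leq0$ for all such $k$. Put $\zeta=(-\Delta-2K)^{-1}\bar t$. Then $\int\zeta k\leq0$ for all such $k$, which means
\begin{equation}\label{bang}
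K=-\tfrac12\ \text{ a.e.\ on }\{\zeta>0\},\qquad K=-2\ \text{ a.e.\ on }\{\zeta<0\}.
\end{equation}
With $\rho=\int v^2d\mu$ and $\bar P=\rho^{-1}\int v^2P_v\,d\mu$, we have
\begin{equation}\label{tbar}
(-\Delta-2K)\zeta=\bar t=\Big\{\frac{p^2}2\bar P-\frac p{p+1}(K+1)\Big\}\rho.
\end{equation}
By Lemma \ref{bounds}, $|\nabla\log\rho|\leq C$ and $\|\bar P\|_{C^{1/2}}\leq C$.

\smallskip
\emph{The multiplier $\zeta$ vanishes.} By (\ref{bang}) and Proposition \ref{optimal}, there are radii $r_j\to0$ such that every ball of radius $r_j$ contains a zero of $\zeta$. Let $m_j=\max|\zeta|/\rho$, attained at $z$. Interior estimates for (\ref{tbar}) give $|\nabla\zeta|\leq C(m_j+1)\rho(z)$ on $B_1(z)$. So $m_j\leq Cr_j(m_j+1)$, and $m_j\to0$.

Take any base points $x_j$. Since $m_j\to0$, (\ref{tbar}) shows that $e^{2\omega}\bar t/\rho(x_j)\to0$ in distributions. The functions $e^{2\omega}$, $\rho/\rho(x_j)$ and $\bar P$ subconverge locally uniformly, and $K+1\to0$ weakly. Hence $\bar P(x_j)\to0$, that is, $\bar P=o(1)$.

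For large $j$, (\ref{bang}) and (\ref{tbar}) now give $\zeta\bar t\leq0$ a.e. Therefore $\int(|\nabla\zeta|^2-2K\zeta^2)\leq0$. So $\zeta=0$ and $\bar t=0$, which says
\begin{equation}\label{KP}
K+1=\tfrac12p(p+1)\bar P=o(1).
\end{equation}

Finally, a $C^{k,1/2}$ bound on $\nabla\log v$ for all $v\in\cV$ gives a $C^{k,1/2}$ bound on $K$, by (\ref{KP}). Schauder estimates then bound $\omega$ and $v/v(x)$ in $C^{k+2,1/2}$ near each point $x$. Induction on $k$ completes the proof.
\end{proof}

From now on $j$ is large, $\gamma=\gamma_j$, $\cV=\cV(\gamma)$, $M=N\times\Sigma$ and $g=g_N+\gamma$. The sets $N\times\{x\}$ are called fibers. Every metric $C^2$-close to $\gamma$ is admissible, so
\begin{equation}\label{basemax}
y(\gamma')\leq y(\gamma)\quad\text{for all $\gamma'$ that are $C^2$-close to $\gamma$.}
\end{equation}

\begin{lemma}\label{true}
For large $j$, every minimizer of {\rm(\ref{yam})} is constant on the fibers. Hence $Y(g)=|N|^{2/n}y_j$, and every $v\in\cV$ minimizes {\rm(\ref{yam})}.
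\end{lemma}

\begin{proof}
The first eigenfunction of $-a\Delta+R$ is constant on the fibers and $y_j>0$, so $Y(g)>0$. Let $u>0$ be a minimizer with $-a\Delta u+Ru=n(n-1)u^{q-1}$. By (\ref{Yy}) and Lemma \ref{upper}, $\int u^q\leq\frac12|\mathbb S^n|$.

It follows that $u\leq C$. Otherwise, rescaling at maximum points would give a positive solution of $-a\Delta u=n(n-1)u^{q-1}$ on $\mathbb R^n$ with $\int u^q\leq\frac12|\mathbb S^n|$. But all positive solutions have $\int u^q=|\mathbb S^n|$ \cite{CGS}. Harnack's inequality and elliptic estimates now give $|\nabla\log u|\leq C$.

By Lemma \ref{entire}, every based limit of such functions as $j\to\infty$ is either $0$ or some $U_z\leq1$. Since $2(p+1)>n$, for large $j$ we have on every fiber
\begin{equation}\label{gap}
2(p+1)\Big(\frac{\min u}{\max u}\Big)^2>n\,(\max u)^{4/p}.
\end{equation}

Let $Z$ be a Killing field of $N$ and $\psi=Zu/u$. Differentiating the equation gives $-\dv(u^2\nabla\psi)=nu^q\psi$, and so $\int u^2|\nabla\psi|^2=n\int u^q\psi^2$. On each fiber $\int u^2\psi=0$, and the first nonzero eigenvalue of $\RP^p$ is $2(p+1)$. Thus on each fiber
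\[
\int u^2|\nabla\psi|^2\geq2(p+1)\Big(\frac{\min u}{\max u}\Big)^2\int u^2\psi^2.
\]
By (\ref{gap}), $\psi=0$. Since $N$ is homogeneous, the lemma follows.
\end{proof}

For $v\in\cV$ write $v^2=e^{-f}$, and define on $M$
\begin{equation}\label{Tv}
T_v=(v^2\Ric-\nabla dv^2+a\,dv\otimes dv)^\circ=v^2\Big(\Ric+\nabla df+\frac1p\,df\otimes df\Big)^\circ.
\end{equation}
This is $v^2$ times the trace-free Ricci tensor of $v^{4/p}g$. By (\ref{EL}), its trace over $TN$ is $t_v$. A probability measure $\mu$ on $\cV$ will be called \emph{balanced} if $\int T_v\,d\mu=0$. We continue to write $\rho=\int v^2d\mu$.

\begin{lemma}\label{small}
Fix $\eta\in(0,1]$ and set
\[
\tau_v(x)=\max_{x'\in\Sigma}\ e^{-\eta d(x,x')}\,\frac{|T_v|}{v^2}(x').
\]
Then $\int v^2\tau_v\,d\mu\leq o(1)\rho$ on $\Sigma$ for every balanced measure $\mu$.
\end{lemma}

\begin{proof}
For balanced $\mu$ we have $\int t_v\,d\mu=0$. So (\ref{tv}) and Proposition \ref{exist} give $\int v^2P_v\,d\mu=o(1)\rho$. By Lemma \ref{limits}, $P_v\geq-o(1)$. Hence
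\begin{equation}\label{Psmall}
\int v^2|P_v|\,d\mu=o(1)\rho.
\end{equation}

By Proposition \ref{exist}, $|T_v|\leq Cv^2$ and the convergence in Lemma \ref{limits} is smooth. Suppose $P_{v_j}(x_j)\to0$ along a sequence $j\to\infty$. The limit metric is then Einstein, so $|T_{v_j}|/v_j^2\to0$ on balls of any fixed radius about $x_j$. Therefore $\tau_{v_j}(x_j)\to0$. It follows that for each $\epsilon>0$ there is $C_\epsilon$ such that $\tau_v\leq\epsilon+C_\epsilon|P_v|$ for all large $j$. Now use (\ref{Psmall}).
\end{proof}

\section{Analysis of the second variation}

\subsection{Decomposition of tensors and vector fields}

For a symmetric 2-tensor $b$ on $\Sigma$, put $\hat b=b-\frac{\tr b}pg_N$. Each $T_v$ has this form. For a 1-form $A$ on $\Sigma$ with values in the Killing fields of $N$, let $\hat A$ be the symmetric tensor on $M$ with $\hat A(\xi,Z)=g_N(A\xi,Z)$ for $\xi\in T\Sigma$ and $Z\in TN$, and with no other components.

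Let $\cH$ be the space of trace-free symmetric tensors on $M$ which are $L^2$-orthogonal on each fiber to all $\hat b$ and all $\hat A$. In other words, the $T\Sigma\otimes T\Sigma$ block has mean zero on each fiber, and the mixed block is orthogonal to the Killing fields on each fiber.

Let $\cX$ be the space of vector fields $X=X^N+X^\Sigma$ such that, on each fiber, $X^\Sigma$ has mean zero and $X^N$ is orthogonal to the Killing fields. Both $\cH$ and $\cX$ are preserved by multiplication by functions on $\Sigma$.

Put $\cC X=(L_Xg)^\circ$. Directly from the definitions, $\cC$ maps $\cX^\perp$ to $\cH^\perp$ and $\dv$ maps $\cH^\perp$ to $\cX^\perp$. Taking adjoints gives $\cC\cX\subset\cH$ and $\dv\cH\subset\cX$.

We write $|h|_k=\sum_{l\leq k}|\nabla^lh|$. A norm over a ball $B\subset\Sigma$ means the norm over $N\times B$.

\begin{lemma}\label{korn}
For $X\in\cX$, $x\in\Sigma$ and $k=0,1$,
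\[
\|X\|_{H^{k+1}(B_1(x))}\leq C\|\cC X\|_{H^k(B_2(x))}.
\]
\end{lemma}

\begin{proof}
The trace-free part of the $TN\otimes TN$ block of $\cC X$ is the conformal Killing operator of $N$ applied to $X^N$. Every conformal field of $\RP^p$ is Killing, so $\|X^N\|_{L^2}\leq C\|\cC X\|_{L^2}$ on each fiber.

The mixed block of $\cC X$ is $\nabla^NX^\Sigma+\nabla^\Sigma X^N$. Since $X^\Sigma$ has mean zero, $X^\Sigma=\Delta_N^{-1}\dv_N(\nabla^NX^\Sigma)$. The operator $\Delta_N^{-1}\dv_N$ is bounded on $L^2$ and commutes with $\nabla^\Sigma$. Hence $\|X\|_{H^{-1}(B_2)}\leq C\|\cC X\|_{L^2(B_2)}$. Now apply interior estimates for the elliptic operator $\dv\cC$. They are uniform by Proposition \ref{exist}.
\end{proof}

Given $h\in\cH$ and $v\in\cV$, let $X_v=X_v(h)$ minimize $\int v^2|h+\cC X|^2$ over $\cX$. By Lemma \ref{korn} it exists and is unique. Put $h_v=h+\cC X_v\in\cH$. The field $\dv(v^2h_v)$ lies in $\cX$ and is orthogonal to $\cX$. So
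\begin{equation}\label{gauge}
\dv(v^2h_v)=0.
\end{equation}

\begin{lemma}\label{agmon}
There is $\eta=\eta(n)\in(0,1]$ such that, for every positive function $\tau$ on $\Sigma$ with $|\nabla\log\tau|\leq\eta$,
\[
\int_M v^2\tau|X_v|_2^2\leq C\int_M v^2\tau|h|_1^2.
\]
\end{lemma}

\begin{proof}
Write $X=X_v$. The weight $v^2\tau$ varies by a bounded factor on balls of radius $2$. So summing Lemma \ref{korn} over a net gives $\int v^2\tau|X|_1^2\leq C\int v^2\tau|\cC X|^2$. Pairing (\ref{gauge}) with $\tau X$ gives
\[
\int v^2\tau|\cC X|^2\leq\int v^2\tau\big\{|h||\cC X|+C\eta|X|(|h|+|\cC X|)\big\}.
\]
For small $\eta$, these inequalities yield $\int v^2\tau|X|_1^2\leq C\int v^2\tau|h|^2$. Equation (\ref{gauge}) reads $\dv\cC X=-\dv h+(h+\cC X)(\nabla f)$. Summing the interior $H^2$ estimates for this equation finishes the proof.
\end{proof}

We use this $\eta$ in the definition of $\tau_v$. Then $|\nabla\log\tau_v|\leq\eta$, unless $\tau_v$ vanishes identically.

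\subsection{The second variation at one minimizer}

For a metric $g'$ and a function $u$ on $M$, set
\[
\cF(g',u)=\int_M(a|\nabla u|_{g'}^2+R_{g'}u^2)\,dV_{g'}-Y(g)\Big(\int_M|u|^qdV_{g'}\Big)^{2/q}.
\]
If $\cF(g',u)\leq0$ for some $u\neq0$, then $Y(g')\leq Y(g)$. For $u>0$, the value $\cF(g',u)$ depends only on the isometry class of $u^{4/p}g'$.

Each conformal class has a unique representative with volume form $dV_g$. It can be written $g'=ge^h$ with $\tr h=0$. The difference $\Gamma$ of the connections of $g'$ and $g$ then satisfies $\Gamma^k_{ik}=0$, and so
\begin{equation}\label{scal}
R_{g'}=g'^{ik}\Ric_{ik}-\nabla_i\nabla_kg'^{ik}+g'^{ik}\Gamma^l_{im}\Gamma^m_{kl},
\end{equation}
where $\nabla$ and $\Ric$ belong to $g$. After one integration by parts, the integrands in $\cF$ involve only first derivatives of $g'$ and $u$.

For $v\in\cV$, the derivative of $\cF(g,\cdot)$ at $v$ vanishes. So we can define a quadratic form $\cF_v''$ by
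\begin{equation}\label{taylor}
\cF\big(ge^{th},v(1+t\phi)\big)=-t\int\langle T_v,h\rangle+t^2\cF''_v(h,\phi)+o(t^2).
\end{equation}

\begin{lemma}\label{negative}
For large $j$, if $h\in\cH$ and $\dv(v^2h)=0$, then
\[
\cF_v''(h,0)\leq-c\int_M v^2|h|_1^2.
\]
\end{lemma}

\begin{proof}
From (\ref{scal}) and $g'^{-1}=e^{-th}g^{-1}$ we get
\[
\cF_v''(h,0)=\int v^2\Big\{\frac12\Big\langle\Ric+\nabla df+\frac{df\otimes df}p,h^2\Big\rangle-\frac14|\nabla h|^2+\frac12\nabla_lh_{ki}\nabla_kh_{li}\Big\}.
\]
Let $\mathring R$ be the action of the curvature on symmetric tensors, with $\mathring Rg=\Ric$. Integrating by parts, commuting derivatives and using $\dv(e^{-f}h)=0$, we obtain
\[
\int v^2\nabla_lh_{ki}\nabla_kh_{li}=\int v^2\big\{\langle\mathring Rh,h\rangle-\langle\Ric+\nabla df,h^2\rangle\big\}.
\]
The Hessian of $f$ therefore cancels, and
\begin{equation}\label{second}
\cF_v''(h,0)=-\frac14\int v^2\Big\{|\nabla h|^2-2\langle\mathring Rh,h\rangle-\frac2p|h(\nabla f)|^2\Big\}.
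\end{equation}

Let the $T\Sigma\otimes T\Sigma$ block of $h$ have eigenvalues $m\pm d$, with $d\geq0$. The $TN\otimes TN$ block is then $h_0-\frac{2m}pg_N$ with $h_0$ trace-free. Let $h_1$ be the mixed part. For a unit vector $e\in T\Sigma$,
\begin{align*}
\langle\mathring Rh,h\rangle&=\frac{4(p-1)}pm^2-|h_0|^2+2K(m^2-d^2),\\
|h(e)|^2&\leq\tfrac12|h_1|^2+(|m|+d)^2.
\end{align*}

On $\RP^p$ we have $\nabla^*\nabla\geq2(p+1)$ on functions of mean zero. On 1-forms, the eigenvalues of $\nabla^*\nabla$ are $l(l+p-1)-(p-1)$ with $l=2,4,\dots$ for exact forms, and $l(l+p-1)-1$ with $l=1,3,\dots$ for coexact forms. The value $l=1$ corresponds to Killing fields, so $\nabla^*\nabla\geq p+3$ on their orthogonal complement. Since $h\in\cH$, on each fiber
\[
\int|\nabla h|^2\geq\int\Big\{2(p+1)\Big(\frac{4m^2}p+2m^2+2d^2\Big)+(p+3)|h_1|^2\Big\}.
\]
If $K=-1$ and $|\nabla f|\leq p$, the fiber integral of the braces in (\ref{second}) is therefore at least the fiber integral of
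\[
2|h_0|^2+3|h_1|^2+\Big(8+\frac{16}p\Big)m^2+2p(|m|-d)^2\ \geq\ c|h|^2.
\]
In our case $K=-1+o(1)$, and $|\nabla f|\leq p+o(1)$ because $P_v\geq-o(1)$. So the estimate persists for large $j$, even after a small fixed fraction of $|\nabla h|^2$ is set aside.
\end{proof}

Next we compute the effect of a change of gauge. Let $\theta_t$ be the flow of a vector field $X$. Pull back the pair $(ge^{th},v(1+t\phi))$ by $\theta_t$, and rescale it conformally to restore the volume form. This does not change $\cF$. The new pair is
\[
g\exp\big(t(h+\cC X)+t^2k(h,X)+o(t^2)\big),\qquad v\big(1+t(\phi+\phi_X)+O(t^2)\big),
\]
where $\phi_X=X\log v+\frac1q\dv X$ and
\[
k(h,X)=\Big(L_Xh+\tfrac12L_XL_Xg+\tfrac12h^2-\tfrac12(h+L_Xg)^2\Big)^\circ.
\]
The tensor $k(h,X)$ does not depend on $v$, and $|k(h,X)|\leq C(|h|_1^2+|X|_2^2)$. Comparing second order terms gives
\begin{equation}\label{change}
\cF_v''(h,\phi)=\cF_v''(h+\cC X,\phi+\phi_X)-\int\langle T_v,k(h,X)\rangle.
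\end{equation}

For $h\in\cH$ we define
\[
Q_v(h)=\cF_v''(h,-\phi_{X_v(h)})=\cF_v''(h_v,0)-\int\langle T_v,k(h,X_v)\rangle.
\]
Since $|T_v|\leq v^2\tau_v$, Lemmas \ref{agmon} and \ref{negative} give
\begin{equation}\label{Qv}
Q_v(h)\leq-c\int v^2|h_v|_1^2+C\int v^2\tau_v|h|_1^2.
\end{equation}

\subsection{The averaged second variation}

\begin{prop}\label{average}
For each large $j$ there is $c_j>0$ such that
\[
\int Q_v(h)\,d\mu(v)\leq-c_j\|h\|_{H^1(M)}^2
\]
for every balanced measure $\mu$ and every $h\in\cH$ with $\dv h=0$.
\end{prop}

\begin{proof}
Let $X\in\cX$ and $h'=h+\cC X$. Then $X_v(h')=X_v(h)-X$ and $h'_v=h_v$. By (\ref{change}), $Q_v(h)=Q_v(h')-\int\langle T_v,k(h,X)\rangle$. As $\mu$ is balanced,
\begin{equation}\label{inv}
\int Q_v(h)\,d\mu=\int Q_v(h')\,d\mu.
\end{equation}

We choose $X$ by patching the fields $X_v$. Let $\{x_i\}$ be a maximal $1$-separated set in $\Sigma$. Let $\{\chi_i\}$ be a partition of unity, uniformly bounded in $C^2$, with $\chi_i$ supported in $B_2(x_i)$. Choose $v_i\in\cV$ minimizing $\|h_v\|_{H^1(B_5(x_i))}$, and call the minimum $e_i$. Put $X=\sum\chi_iX_{v_i}\in\cX$. On $B_1(x_i)$,
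\[
h'=h_{v_i}+\sum_{d(x_l,x_i)\leq3}\cC\big(\chi_l(X_{v_l}-X_{v_i})\big).
\]
We have $\cC(X_{v_l}-X_{v_i})=h_{v_l}-h_{v_i}$, and $B_2(x_i)\subset B_5(x_l)$ for the indices in the sum. So Lemma \ref{korn} gives $\|h'\|_{H^1(B_1(x_i))}\leq C\sum_{d(x_l,x_i)\leq3}e_l$. Since $\log\rho$ and all $\log v$ are uniformly Lipschitz,
\[
\int\rho|h'|_1^2\leq C\sum_i\rho(x_i)e_i^2=C\int\sum_iv(x_i)^2e_i^2\,d\mu\leq C\int\!\!\int_M v^2|h_v|_1^2\,dV\,d\mu.
\]

Now apply (\ref{Qv}) to $h'$, integrate in $\mu$, and use Lemma \ref{small} and (\ref{inv}). We get
\[
\int Q_v(h)\,d\mu\leq(-c+o(1))\int\rho|h'|_1^2.
\]
Fix $j$ so large that the coefficient is negative. By compactness of $\cV$, the function $\rho$ has a positive lower bound independent of $\mu$. Finally, $\dv\cC X=\dv h'$, and the elliptic operator $\dv\cC$ is invertible on $\cX$ by Lemma \ref{korn}. Hence $\|h\|_{H^1}\leq C_j\|h'\|_{H^1}$.
\end{proof}

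\section{Local maxima of the Yamabe constant}

We now fix a large genus $j$, and allow constants to depend on it. The directions $\hat b$ and $\hat A$ may be degenerate, so we treat them without linearizing.

Given $b$ and $A$, define an automorphism of $TM=TN\oplus T\Sigma$ of determinant one by
\[
\Psi(Z,\xi)=\big(e^{-\tr b/(2p)}(Z+A\xi),\ e^{b/2}\xi\big).
\]
For $h\in\cH$ put $G(b,A,h)=(ge^h)(\Psi\cdot,\Psi\cdot)$. The derivative of $G$ at $0$ is $(b,A,h)\mapsto\hat b+\hat A+h$. So $G$ is a chart near $g$ for the $C^{3,1/2}$ metrics with volume form $dV_g$. Note that
\begin{equation}\label{Gb}
G(b,0,0)=e^{-\tr b/p}(g_N+\gamma_b),\qquad \gamma_b=e^{\tr b/p}\gamma e^b.
\end{equation}

\begin{lemma}\label{slice}
If $g_i\to g$ in $C^\infty$, then for large $i$ the metric $g_i$ is conformally diffeomorphic to some $G(b_i,A_i,h_i)$, with $\dv h_i=0$ and $(b_i,A_i,h_i)\to0$ in $C^{3,1/2}$.
\end{lemma}

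\begin{proof}
For small $X\in\cX$ of class $C^{4,1/2}$, pull back a smooth metric $g'$ near $g$ by $x\mapsto\exp_xX(x)$. Normalize its volume form, and take the divergence of its $h$-coordinate. This gives a $C^{2,1/2}$ element of $\cX$. The resulting map is $C^1$ in $X$, and it and its derivative depend continuously on $g'\in C^\infty$. At $(g',X)=(g,0)$ it vanishes, and its derivative in $X$ is the isomorphism $\dv\cC$. Apply the implicit function theorem.
\end{proof}

\begin{lemma}\label{expand}
Fix $v\in\cV$. Let $u$ be a function on $\Sigma$, let $h\in\cH$, and let $\phi$ have mean zero on each fiber. As $(b,A,h,\phi,u)\to(0,0,0,0,v)$ in $C^1$,
\[
\cF\big(G(b,A,h),u(1+\phi)\big)\leq\cF\big(G(b,0,0),u\big)+\cF_v''(h,\phi)+o\big(\|h\|_{H^1}^2+\|\phi\|_{H^1}^2\big).
\]
\end{lemma}

\begin{proof}
We may assume that the data are smooth. Put
\[
\Phi(t)=\cF\big(G(b,A,th),u(1+t\phi)\big).
\]
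By the remark after (\ref{scal}), the integrands are smooth functions of the 1-jets of the data. So $\frac12\Phi''(t)=\cF_v''(h,\phi)+o(\|h\|_{H^1}^2+\|\phi\|_{H^1}^2)$, uniformly for $0\leq t\leq1$. It remains to show that $\Phi(0)+\Phi'(0)\leq\cF(G(b,0,0),u)$.

The metric $e^{\tr b/p}G(b,A,0)$ is a Riemannian submersion over $\gamma_b$ with totally geodesic fibers $N$. It is defined by the $SO(p+1)$-connection $A$. The curvature of $A$ is $F\,dA_{\gamma_b}$, where $F$ is a vertical vector field that is Killing on each fiber. O'Neill's formulas \cite[Chapter 9]{Be} give the following.
\begin{itemize}
\item The scalar curvature is $p(p-1)+2K_{\gamma_b}-\frac12|F|^2$.
\item The vertical and horizontal blocks of the Ricci tensor are $(p-1)g_N$ and $K_{\gamma_b}\gamma_b$, up to $O(|F|^2)$. The mixed block is a multiple of the covariant divergence of the curvature of $A$, so it takes values in Killing fields.
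\item For a function on $\Sigma$, the Hessian has horizontal block equal to its $\gamma_b$-Hessian and vertical block zero. The mixed block is linear in $F$, so it also takes values in Killing fields.
\end{itemize}

The first item gives $\Phi(0)\leq\cF(G(b,0,0),u)-c\int|F|^2$.

The contribution of $h$ to $\Phi'(0)$ is $-\int\langle T,h\rangle_g$, where $T(\Psi\cdot,\Psi\cdot)$ is $u^2$ times the trace-free Ricci tensor of $u^{4/p}G(b,A,0)$. By the last two items, $T$ lies in $\cH^\perp$ up to $O(|F|^2)$. The contribution of $\phi$ is the integral of $\phi$ against a function that is constant on fibers up to $O(|F|^2)$. Therefore
\[
|\Phi'(0)|\leq C\int|F|^2(|h|+|\phi|).
\]
For small $h$ and $\phi$ this is absorbed by $-c\int|F|^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
To prove (i), suppose that $g_i\to g$ in $C^\infty$ and $Y(g_i)>Y(g)$. By Lemma \ref{slice} we may take $g_i=G(b_i,A_i,h_i)$ with $\dv h_i=0$. Put $\epsilon_i=\|h_i\|_{H^1}$.

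If $\epsilon_i=0$, the scalar curvature formula above gives $Y(g_i)\leq|N|^{2/n}y(\gamma_{b_i})$. For large $i$ this is at most $Y(g)$, by (\ref{basemax}) and Lemma \ref{true}. So we may assume $\epsilon_i>0$.

The set $\cV$ is compact in $C^\infty$, and $v\mapsto Q_v$ is a continuous map into the bounded quadratic forms on $H^1$. Hence the functions $v\mapsto Q_v(h_i)/\epsilon_i^2$ subconverge uniformly to some $\beta\in C(\cV)$. By Proposition \ref{average}, $\int\beta\,d\mu<0$ for every balanced $\mu$.

For a smooth symmetric tensor $k$ on $\Sigma$, put
\[
\ell_k(v)=\frac d{dt}\Big|_{t=0}\cF\big(G(tk,0,0),v\big)=-\int\langle T_v,\hat k\rangle.
\]
Since each $T_v$ has the form $\hat b$, a probability measure is balanced exactly when it annihilates all $\ell_k$. We claim that for some $k$,
\begin{equation}\label{HB}
\beta<\ell_k\quad\text{on }\cV.
\end{equation}
If not, the affine space $\{\beta-\ell_k\}$ misses the open cone of negative functions. The Hahn--Banach theorem then gives a probability measure with $\int(\beta-\ell_k)\,d\mu\geq0$ for all $k$. This measure is balanced and has $\int\beta\,d\mu\geq0$, a contradiction.

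Fix such a $k$ and put $b_i'=b_i+\epsilon_i^2k$. Choose $v_i\in\cV(\gamma_{b_i'})$ and set $u_i=e^{\tr b_i'/4}v_i$. By (\ref{Gb}), (\ref{basemax}) and Lemma \ref{true},
\[
\cF\big(G(b_i',0,0),u_i\big)\leq0.
\]
By Lemma \ref{bounds} and the continuity of $y$, a subsequence of $u_i$ converges in $C^1$ to some $v\in\cV$. The mean value theorem gives
\[
\cF\big(G(b_i,0,0),u_i\big)\leq-\epsilon_i^2\ell_k(v)+o(\epsilon_i^2).
\]

Let $\phi_i=-\phi_{X_v(h_i)}$. It has mean zero on each fiber, because $X_v(h_i)\in\cX$. By elliptic estimates for (\ref{gauge}), $\phi_i\to0$ in $C^1$ and $\|\phi_i\|_{H^1}\leq C\epsilon_i$. Also $\cF_v''(h_i,\phi_i)=Q_v(h_i)$. Lemma \ref{expand} and (\ref{HB}) now give, for large $i$,
\[
\cF\big(g_i,u_i(1+\phi_i)\big)\leq\epsilon_i^2\big(\beta(v)-\ell_k(v)\big)+o(\epsilon_i^2)<0.
\]
This contradicts $Y(g_i)>Y(g)$, and (i) is proved.

\medskip
Assertion (iii) follows from Lemmas \ref{upper}, \ref{lower} and \ref{true} and Proposition \ref{exist}. The inequality $y_j<y_*$ is strict because, by Proposition \ref{optimal}, a constant sequence cannot be optimal.

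An Einstein metric in $[g]$ would have positive Ricci curvature, since $Y(g)>0$. This is excluded by Myers' theorem, as $\pi_1(M)$ is infinite. This proves (ii).

For (iv), let $k$ be a smooth symmetric tensor on $\Sigma$. By (\ref{basemax}), $y(\gamma_{tk})\leq y(\gamma)$ for small $t>0$. Taking a limit of minimizers as in Proposition \ref{exist}, we find $v\in\cV$ with $\ell_k(v)\leq0$. So the linear space $\{\ell_k\}$ misses the open cone of positive functions, and a balanced measure $\mu$ exists. By (\ref{Tv}),
\[
\rho\,\Ric-\nabla d\rho+a\int dv\otimes dv\,d\mu=\lambda g
\]
for some function $\lambda$. Restricting to $TN$ gives $\lambda=(n-3)\rho$, which is (\ref{source}).
\hfill\rule{.5em}{1em}

\bigskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Let $\hat g$ be a unit volume Yamabe metric conformal to the metric $g$ of Theorem \ref{main}. By conformal invariance, $Y$ has a local maximum at $\hat g$. On unit volume Yamabe metrics the total scalar curvature equals $Y$. The groups $\pi_1(M)=\mathbb Z_2\times\pi_1(\Sigma)$ are infinite and distinct for distinct genera. So there are infinitely many such manifolds, and none of them has an Einstein metric of positive scalar curvature.
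\hfill\rule{.5em}{1em}

\begin{thebibliography}{99}\small

\bibitem{AN} K. Akutagawa and A. Neves, \emph{3-manifolds with Yamabe invariant greater than that of $\RP^3$}, J. Differential Geom. 75 (2007).

\bibitem{ADH} B. Ammann, M. Dahl and E. Humbert, \emph{Smooth Yamabe invariant and surgery}, J. Differential Geom. 94 (2013).

\bibitem{An} M. T. Anderson, \emph{On uniqueness and differentiability in the space of Yamabe metrics}, Commun. Contemp. Math. 7 (2005).

\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BPS} R. G. Bettiol, P. Piccione and B. Santoro, \emph{Bifurcation of periodic solutions to the singular Yamabe problem on spheres}, J. Differential Geom. 103 (2016).

\bibitem{BS} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994).

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989).

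\bibitem{Ca} P. Castillon, \emph{An inverse spectral problem on surfaces}, Comment. Math. Helv. 81 (2006).

\bibitem{FM} A. Fischer and J. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. 42 (1975).

\bibitem{HP} G. Henry and J. Petean, \emph{On Yamabe constants of products with hyperbolic spaces}, J. Geom. Anal. 25 (2015).

\bibitem{KS} M. G. Katz and S. Sabourau, \emph{Logarithmic systolic growth for hyperbolic surfaces in every genus}, Proc. Amer. Math. Soc. 153 (2025).

\bibitem{Ki} J. Kim, \emph{Vacuum static spaces with harmonic curvature}, arXiv preprint, August 2023.

\bibitem{Ko1} O. Kobayashi, \emph{A differential equation arising from scalar curvature function}, J. Math. Soc. Japan 34 (1982).

\bibitem{Ko2} O. Kobayashi, \emph{Scalar curvature of a metric with unit volume}, Math. Ann. 279 (1987).

\bibitem{La} J. Lafontaine, \emph{Sur la g\'eom\'etrie d'une g\'en\'eralisation de l'\'equation diff\'erentielle d'Obata}, J. Math. Pures Appl. 62 (1983).

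\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987).

\bibitem{LR} P. G. LeFloch and L. Rozoy, \emph{Existence of static axisymmetric solutions to the Einstein equations}, arXiv:2610.34555.

\bibitem{Ma} H. Macbeth, \emph{Conformal classes realizing the Yamabe invariant}, Int. Math. Res. Not. (2019).

\bibitem{Mc} S. McCormick, \emph{Static systems with many black holes and positive cosmological constant}, arXiv:2612.13691.

\bibitem{Mu} D. Mumford, \emph{A remark on Mahler's compactness theorem}, Proc. Amer. Math. Soc. 28 (1971).

\bibitem{Na} N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. 6 (1996).

\bibitem{Oz} T. Ozuch, \emph{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.

\bibitem{Po} A. V. Pogorelov, \emph{On the stability of minimal surfaces}, Soviet Math. Dokl. 24 (1981).

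\bibitem{Sc} R. Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. 1365, Springer, 1989.

\bibitem{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987).

\bibitem{YCH} G. Yun, J. Chang and S. Hwang, \emph{Total scalar curvature and harmonic curvature}, Taiwanese J. Math. 18 (2014); arXiv:1111.6861.

\bibitem{YH} G. Yun and S. Hwang, \emph{Rigidity of positively curved vacuum static spaces}, arXiv:2610.11726.

\end{thebibliography}

\end{document}
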